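\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[The strict Dirichlet--Neumann inequality]{A short proof of the strict Dirichlet--Neumann eigenvalue inequality on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Frank and Laptev that, on a domain in the Heisenberg group, the $j$-th Dirichlet eigenvalue of the sub-Laplacian strictly exceeds the $(j+1)$-st Neumann eigenvalue. It uses one explicit trial function and a scaling argument. It needs neither an infinite family of trial functions nor unique continuation, and it closes a gap in the earlier treatments of the case of equality.
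\end{abstract}

\maketitle

\section{Introduction and main result}

The comparison of Dirichlet and Neumann eigenvalues with a shift in the index goes back to P\'olya \cite{Pol} and Payne \cite{Pay}. For the Laplacian on a smooth, bounded domain in $\R^d$, Friedlander \cite{Fri} showed that the $(j+1)$-st Neumann eigenvalue never exceeds the $j$-th Dirichlet eigenvalue. Filonov \cite{Fi} found a variational proof, which applies to rough domains and gives a strict inequality when $d\geq 2$. Frank and Laptev \cite{FrLa} carried the result over to the Heisenberg group, using trial functions obtained by averaging the spectral projections of the Landau operator. The simplest argument known to us is that of Frank, Helffer and Laptev \cite{FrHeLa}, who noticed that plane waves in the horizontal variables serve the same purpose, on any Carnot group.

After \cite{FrHeLa} the non-strict inequality is immediate, and what work remains lies in the strictness. The purpose of this note is to obtain the strict inequality directly.

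We identify the Heisenberg group $\Heis$ with $\R^3$, equipped with Lebesgue measure and the vector fields
$$
X=\partial_x+2y\,\partial_t \,,\qquad Y=\partial_y-2x\,\partial_t \,.
$$
For an open set $\Omega\subset\Heis$, let $S^1(\Omega)$ consist of those $u\in L_2(\Omega)$ for which $Xu,Yu\in L_2(\Omega)$ in the sense of distributions, and put
$$
q_\Omega[v,u]:=\int_\Omega\left(\overline{Xv}\,Xu+\overline{Yv}\,Yu\right)dx\,dy\,dt \,.
$$
We norm $S^1(\Omega)$ by $(q_\Omega[u,u]+\|u\|^2)^{1/2}$ and write $S^1_0(\Omega)$ for the closure of $C_0^\infty(\Omega)$. The form $q_\Omega$ on $S^1(\Omega)$ generates the Neumann sub-Laplacian $L^N_\Omega$, and its restriction to $S_0^1(\Omega)$ generates the Dirichlet sub-Laplacian $L_\Omega^D$. When $S^1(\Omega)$ embeds compactly into $L_2(\Omega)$, both operators have discrete spectrum, and $\lambda_1\leq\lambda_2\leq\ldots$ denote their eigenvalues, repeated according to multiplicity. The following is \cite[Theorem 1.1]{FrLa}.

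\begin{theorem}\label{main}
Let $\Omega\subset\Heis$ be a nonempty open set of finite measure for which $S^1(\Omega)$ is compactly embedded in $L_2(\Omega)$. Then
$$
\lambda_{j+1}(L_\Omega^N)<\lambda_j(L_\Omega^D)\qquad\text{for all}\ j\in\N \,.
$$
\end{theorem}

\begin{remark}
Compactness enters our proof only in making the eigenvalues well defined. Section \ref{sec:ext} contains a version without it, as well as the extension to higher-dimensional Heisenberg groups and other Carnot groups.
\end{remark}

Let us compare our proof with the earlier ones. As in \cite{Fi,FrLa,FrHeLa}, we adjoin to the first $j$ Dirichlet eigenfunctions a solution $U$ of $-(X^2+Y^2)U=\lambda U$ with $\lambda=\lambda_j(L^D_\Omega)$, and as in \cite{FrHeLa} we take $U$ independent of $t$. A plane wave has Rayleigh quotient exactly $\lambda$. To get a strict inequality from plane waves one needs three further facts:
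\begin{enumerate}
\item[(a)] infinitely many of them are linearly independent on $\Omega$;
\item[(b)] the relevant Dirichlet and Neumann eigenfunctions span a finite-dimensional space, so that by (a) some plane wave avoids it;
\item[(c)] no function is both a Dirichlet and a Neumann eigenfunction.
\end{enumerate}
We dispense with (a) and (b) by taking
$$
U=e^{iax}\cos(by)\,,\qquad a^2+b^2=\lambda\,,\qquad b>0\ \text{small},
$$
whose Rayleigh quotient is \emph{strictly} less than $\lambda$. Fact (c) is traditionally a matter of unique continuation. The papers \cite{FrLa,FrHeLa} bypass it, but the step by which they do so is not valid; see Remark \ref{gap}. We prove (c) in a few lines by scaling, with no regularity theory.

The ingredients have Euclidean precedents. Our $U$ and the formula for its energy appear in Filonov's recent work \cite[Section 3.3]{Fi2}, where they yield large index shifts for convex domains in high dimensions. Fact (c) for the Laplacian, with its reduction to the whole space through extension by zero, is from \cite{Fi}. Excluding eigenvalues by dilations is the idea behind the virial theorem \cite{We}. The roles of solutions with negative energy and of common eigenfunctions were identified in an abstract setting by Safarov \cite[Section 1.2]{Sa}. Our contribution is to combine these into a proof of Theorem \ref{main}. None of the results just quoted is used below.

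\section{Proof of Theorem \ref{main}}\label{sec:proof}

Throughout this section $\Omega\subset\Heis$ is a nonempty open set of finite measure. Given $\lambda\geq0$, we write
$$
h[v,u]:=q_\Omega[v,u]-\lambda\,(v,u)_{L_2(\Omega)} \,,\qquad h[u]:=h[u,u] \,.
$$

\subsection{Two lemmas}

\begin{lemma}\label{trial}
If $\lambda>0$, there is a $U\in S^1(\Omega)$ such that $h[U]<0$ and $h[\phi,U]=0$ for all $\phi\in S^1_0(\Omega)$.
\end{lemma}

\begin{proof}
By dominated convergence, $\int_\Omega\cos(2by)\,dx\,dy\,dt\to|\Omega|>0$ as $b\to0$. Fix $b\in(0,\sqrt\lambda)$ for which this integral is positive, and let $a:=\sqrt{\lambda-b^2}$ and $U:=e^{iax}\cos(by)$. The functions $U$, $XU=iaU$ and $YU=-be^{iax}\sin(by)$ are bounded, so $U\in S^1(\Omega)$, and
$$
h[U]=b^2\int_\Omega\left(\sin^2(by)-\cos^2(by)\right)dx\,dy\,dt=-b^2\int_\Omega\cos(2by)\,dx\,dy\,dt<0 \,.
$$
Since $-(X^2+Y^2)U=\lambda U$, integration by parts gives $h[\phi,U]=0$ for $\phi\in C_0^\infty(\Omega)$, and by density for $\phi\in S^1_0(\Omega)$.
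\end{proof}

\begin{lemma}\label{common}
No eigenfunction of $L_\Omega^N$ belongs to $S^1_0(\Omega)$.
\end{lemma}

\begin{proof}
Suppose that $0\neq u\in S^1_0(\Omega)$ and $L^N_\Omega u=\lambda u$, and extend $u$ by zero. As a limit of functions in $C_0^\infty(\Omega)$, the extension lies in $S^1(\Heis)$, with $Xu=Yu=0$ almost everywhere outside $\Omega$. Every $v\in S^1(\Heis)$ restricts to an element of $S^1(\Omega)$, so
\begin{equation}\label{eq:whole}
q_\Heis[v,u]=\lambda\,(v,u)_{L_2(\Heis)}\qquad\text{for all}\ v\in S^1(\Heis)\,.
\end{equation}
Thus $u$ is an eigenfunction of the self-adjoint operator $L^N_\Heis$.

For $r>0$ let $v_r(x,y,t):=v(rx,ry,r^2t)$. Then $Xv_r=r(Xv)_r$ and $Yv_r=r(Yv)_r$, so a change of variables in \eqref{eq:whole} shows that $u_r$ is an eigenfunction of $L^N_\Heis$ with eigenvalue $r^2\lambda$. If $\lambda>0$, the $u_r$ form an uncountable orthogonal family, which is impossible in the separable space $L_2(\Heis)$. If $\lambda=0$, then \eqref{eq:whole} with $v=u$ gives $Xu=Yu=0$, whence $4\partial_tu=(YX-XY)u=0$ in the sense of distributions. This is impossible for a nonzero $u\in L_2(\R^3)$.
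\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}

Let $\lambda:=\lambda_j(L^D_\Omega)$. We have $\lambda>0$, since a Dirichlet eigenfunction with eigenvalue zero would satisfy $Xu=Yu=0$ and so be a Neumann eigenfunction, contrary to Lemma \ref{common}. Let $U$ be as in Lemma \ref{trial}. Let $\mathcal D\subset S^1_0(\Omega)$ be the span of the first $j$ Dirichlet eigenfunctions, so that $h[\phi]\leq0$ for $\phi\in\mathcal D$. Finally, let $P$ be the spectral projection of $L^N_\Omega$ for the interval $[0,\lambda)$. The theorem says that $\rank P\geq j+1$, so it suffices to show that the linear map
\begin{equation}\label{eq:map}
\mathcal D\times\C\ni(\phi,c)\longmapsto P(\phi+cU)
\end{equation}
is injective.

Suppose that $u=\phi+cU$ satisfies $Pu=0$. By the spectral theorem $h[u]\geq0$, with equality only if $u\in\ker(L^N_\Omega-\lambda)$. Since $h[\phi,U]=0$,
$$
0\leq h[u]=h[\phi]+|c|^2\,h[U]\leq|c|^2\,h[U] \,.
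$$
As $h[U]<0$, this forces $c=0$ and $h[u]=0$. Hence $\phi=u$ lies in both $S^1_0(\Omega)$ and $\ker(L^N_\Omega-\lambda)$, and $\phi=0$ by Lemma \ref{common}. \qed

\begin{remark}\label{gap}
We explain why Lemma \ref{common} cannot simply be left out. Let $\mathcal N$ be the span of the Neumann eigenfunctions with eigenvalues at most $\lambda_{j+1}(L^N_\Omega)$. At the end of Section 2 of both \cite{FrLa} and \cite{FrHeLa} (we refer to the arXiv versions), strictness is deduced from the assertion that, if the maximum of the Rayleigh quotient over the $(j+1)$-dimensional trial space equals $\lambda_{j+1}(L^N_\Omega)$, then this space is contained in $\mathcal N$. This contradicts the choice $U\notin\mathcal N$ made there. Equality, however, implies only that the trial space contains \emph{some} Neumann eigenfunction, and this might be an element of $\mathcal D$.

For example, take the form $|v_2|^2+2|v_3|^2$ on $\C^3$ as the Neumann form, its restriction to $\C e_2$ as the Dirichlet form, and $j=\lambda=1$. The vector $U=e_1+e_3$ satisfies $h[e_2,U]=h[U]=0$ and does not lie in $\mathcal N=\Span\{e_1,e_2\}$. Nevertheless, the second Neumann eigenvalue and the first Dirichlet eigenvalue both equal $1$. The non-strict inequalities in \cite{FrLa,FrHeLa} are not affected by this issue.
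\end{remark}

\section{Two extensions}\label{sec:ext}

\subsection{Sets without compact embedding}

For a self-adjoint operator $A$ and an interval $I$, let $E_A(I)$ be the corresponding spectral projection. The next statement includes the one in \cite[Remark 1.2]{FrLa}.

\begin{theorem}\label{counting}
Let $\Omega\subset\Heis$ be a nonempty open set of finite measure. Then for every $\lambda>0$,
$$
\rank E_{L^N_\Omega}\big([0,\lambda)\big)\geq\rank E_{L^D_\Omega}\big([0,\lambda]\big)+1 \,.
$$
\end{theorem}

\begin{proof}
The space $\mathcal D:=\ran E_{L^D_\Omega}([0,\lambda])$ is contained in $S^1_0(\Omega)$, and $h[\phi]\leq0$ for $\phi\in\mathcal D$. These are the only properties of $\mathcal D$ that we used to prove that \eqref{eq:map} is injective.
\end{proof}

\subsection{Carnot groups}

Let $G$ be a Carnot group and $X_1,\ldots,X_m$ a basis of the first layer of its Lie algebra. We define $S^1(\Omega)$, $S^1_0(\Omega)$, $L^N_\Omega$ and $L^D_\Omega$ by means of the form $\sum_\ell\|X_\ell u\|^2$ and Haar measure. This covers all Heisenberg groups $\Heis^n$ as well as $\R^d$, and it is the setting of \cite[Theorem 1]{FrHeLa}.

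\begin{theorem}
If $m\geq2$, then Theorems \ref{main} and \ref{counting} hold with $G$ in place of $\Heis$.
\end{theorem}

\begin{proof}
We use the following standard facts \cite[Chapters 1 and 2]{BoLaUg}. In exponential coordinates adapted to the layers and to the given basis, $G$ is a Euclidean space and Haar measure is Lebesgue measure. The $X_\ell$ are divergence free and act as $\partial/\partial x_\ell$ on functions of $x_1,\ldots,x_m$. Together with their iterated commutators they span the tangent space at each point. There are invertible linear dilations $\delta_r$, $r>0$, such that $X_\ell(v\circ\delta_r)=r\,(X_\ell v)\circ\delta_r$.

Lemma \ref{trial} therefore holds with $U=e^{iax_1}\cos(bx_2)$. In the proof of Lemma~\ref{common} we take $v_r=v\circ\delta_r$. If $\lambda=0$, then $u$ is annihilated by the $X_\ell$ and all their commutators, so it is constant and, being square integrable on $G$, zero. The remaining arguments are unchanged.
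\end{proof}

\end{document}
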